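\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{conv}[dfn]{Convention}
\theoremstyle{remark}
\newtheorem{prb}[dfn]{Problem}
\newtheorem{rmk}[dfn]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\RG}{{\mathbb R}\Gamma}
\newcommand{\ext}{{\textstyle\bigwedge}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
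\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pdim}

\numberwithin{equation}{section}

\begin{document}

\title{Depth of logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a reduced divisor on a smooth $\ell$-dimensional variety in
characteristic zero. We prove that, at an isolated non-free point of $Y$, the
module of logarithmic $p$-forms has projective dimension at least
$\min(p,\ell-p)$. Tameness at such a point follows from the tameness
inequality for any single $p$ with $1\le p\le(\ell-3)/2$. For Euler homogeneous
divisors we also bound the number of consecutive local cohomology modules that
can vanish.

Hyperplane arrangements show that these bounds are optimal in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K.~Saito~\cite{Sai80} attached to a reduced hypersurface its modules of
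logarithmic forms, and singled out the case in which they are free.
Discriminants of versal deformations of isolated hypersurface singularities
have this property, and so do reflection arrangements. For hyperplane
arrangements, Terao conjectured that freeness depends only on the intersection
lattice \cite[Conj.~4.138]{OT92}. Tsujie~\cite{Tsu26} has found a counterexample
over the field with $121$ elements. In characteristic zero the conjecture is
open, and the present article does not decide it.

When a divisor is not free, the projective dimensions of its modules of
logarithmic forms govern how much of the theory survives. The usual hypothesis
is tameness, which asks that the $p$-forms have projective dimension at most
$p$ for all $p$; see \cite{WY97,CDFV11,Abe25}. Rose and Terao~\cite{RT91}
verified it for generic arrangements. Using resolutions of Lebelt~\cite{Leb77},
Musta\c{t}\v{a} and Schenck~\cite{MS01} showed that for an arrangement that is
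free outside the origin it suffices to check the case $p=1$. Their result was
extended in \cite{DS12}, and by Denham, Schenck, Schulze, Wakefield and Walther
in \cite{DSSWW}.

All of these theorems start from a hypothesis on $1$-forms. Much less is known
in the opposite direction. It was asked at the end of \cite[\S3]{DSSWW} whether
a module of $p$-forms with $1<p<\ell-1$ can be free along a non-free divisor in
dimension $\ell$. Abe~\cite{Abe26} recently showed that this does not happen for
arrangements or multiarrangements. His theorem says that the projective
dimension is at least $1$.

In this article we determine the optimal lower bound at an isolated non-free
point of an arbitrary divisor. We also show that, below roughly half the
dimension, a resolution of the $p$-forms always comes from a resolution of the
$1$-forms or of the vector fields.

\subsection{Logarithmic forms and vector fields}

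We fix an algebraically closed field $\KK$ of characteristic zero and a smooth
variety $X$ of dimension $\ell\ge3$ over $\KK$. The arguments apply equally to a
complex manifold. Let $Y\subset X$ be a reduced divisor with local equation $f$,
and write $\calO=\calO_X$.

\begin{dfn}
A rational $p$-form $\omega$ belongs to $\Omega^p(\log Y)$ if $f\omega$ and
$f\,d\omega$ are regular. A vector field $\theta$ belongs to $\Der(-\log Y)$ if
$\theta(f)\in f\calO$. We call $Y$ \emph{free at $x$} if $\Omega^1(\log Y)_x$ is
a free $\calO_x$-module.
\end{dfn}

The following facts are standard; see \cite{Sai80} and \cite[\S2]{DS12}.
\begin{enumerate}
\item The sheaves $\Omega^1(\log Y)$ and $\Der(-\log Y)$ have rank $\ell$ and are
dual to each other. In particular, the points at which $Y$ is not free form a
closed set of codimension at least $3$, the \emph{non-free locus}.
\item The sheaf $\Omega^p(\log Y)$ is the reflexive hull of
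$\ext^p\Omega^1(\log Y)$.
\end{enumerate}

\begin{dfn}
The divisor $Y$ is \emph{tame at $x$} if $\pd\Omega^p(\log Y)_x\le p$ for all
$p$. It is \emph{free outside points} if its non-free locus is discrete.
\end{dfn}

\subsection{Euler homogeneity and Jacobians}

The \emph{Jacobian scheme} $Z$ of $Y$ is cut out by $f$ and its partial
derivatives. Locally there is an exact sequence
\begin{equation}\label{eq:jac}
0\to\Der(-\log Y)\to\calO^{\ell+1}\to\calO\to\calO_Z\to0.
\end{equation}

\begin{dfn}
The divisor $Y$ is \emph{Euler homogeneous at $x$} if $\chi(f)=f$ for some local
equation $f$ and some vector field $\chi$ near $x$.
\end{dfn}

In that case contraction with $\chi$ sends $df/f$ to $1$. Hence $df/f$ generates
a free direct summand of $\Omega^1(\log Y)_x$.

\subsection{Arrangements}

Arrangements $\A$ are central and lie in $V=\KK^\ell$; our reference is
\cite{OT92}. As usual, $\Omega^p(\A)$ and $D(\A)$ denote the modules of
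logarithmic forms and vector fields over $\KK[V]$. They are graded, so their
projective dimensions can be computed at the origin. For a flat $F$, the
hyperplanes containing $F$ form the arrangement $\A_F$.

Section~\ref{sec:bundles} prepares the tools. These concern the cohomology of
vector bundles on the punctured spectrum of a regular local ring, and of their
tensor products.

The main results are in Section~\ref{sec:forms}. Theorem~\ref{thm:main} gives the
bound
\[
\pd\Omega^p(\log Y)_x\ge\min(p,\ell-p)
\]
at an isolated non-free point $x$, and identifies the minimal free resolution
whenever the left side is at most $(\ell-3)/2$. Thus, in the lower half of the
logarithmic de Rham complex, tameness is the best behavior that is possible at
such a point. Consequences include a converse to the theorem of
Musta\c{t}\v{a} and Schenck, a freeness criterion in terms of the Jacobian
scheme, and a list of values that the projective dimension cannot take.
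Theorem~\ref{thm:gap} is a stronger statement on local cohomology in the Euler
homogeneous case.

In Section~\ref{sec:arr} we show that the bounds are attained, by generic
arrangements and by certain subarrangements of Shi arrangements. We also derive
a bound for arbitrary arrangements.

\section{Bundles on the punctured spectrum}\label{sec:bundles}

\begin{conv}
In this section $(R,\m,k)$ is a regular local ring of dimension $n+1\ge3$ that
contains $\mathbb Q$, and $U=\Spec R\smallsetminus\{\m\}$. A \emph{bundle} is a
nonzero locally free sheaf of finite rank on $U$. Complexes are indexed
cohomologically, and $\tau$ denotes canonical truncation.
\end{conv}

We abbreviate $H^i(U,\E)$ to $H^i(\E)$ and recall some facts from \cite{Hor64}.
The functor $H^0$ identifies bundles with those nonzero, finitely generated,
reflexive $R$-modules that are locally free on $U$. We put $\pd\E=\pd_RH^0(\E)$,
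and call $\E$ \emph{free} if this number is zero. For $i>0$ one has
$H^i(\E)=H^{i+1}_\m(H^0(\E))$. If $0<i<n$, this module has finite length and is
Matlis dual to $H^{n-i}(\E^\vee)$. Therefore the set
\[
\Sigma(\E)=\{\,i\mid H^i(\E)\ne0\,\}\subseteq\{0,\dots,n\}
\]
contains $0$ and $n$, and satisfies
\begin{equation}\label{eq:sigma}
\Sigma(\E^\vee)=n-\Sigma(\E),\qquad
\pd\E=n-\min\big(\Sigma(\E)\smallsetminus\{0\}\big).
\end{equation}
The second equality is the Auslander--Buchsbaum formula. In particular, as in
\cite[\S3]{DSSWW},
\begin{equation}\label{eq:dualpd}
\pd\E+\pd\E^\vee\ge n\qquad\text{if $\E$ is not free.}
\end{equation}

\subsection{Free models}

Following Horrocks, we represent bundles by complexes of free modules.

\begin{dfn}
Let $a,b\ge0$. A \emph{model of type $(a,b)$} for $\E$ is a complex
\[
P\colon\quad 0\to P^{-b}\to\cdots\to P^{a}\to0
\]
of finitely generated free $R$-modules, some of which may be zero, whose
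restriction to $U$ has cohomology $\E$ in degree $0$ and is exact elsewhere. It
is \emph{minimal} if its differentials vanish modulo $\m$.

When $a+b<n$, we say that $\E$ \emph{has type $(a,b)$} if $H^i(\E)=0$ for
$a<i<n-b$. The corresponding \emph{reduced type} $(a',b')$ is defined by
\[
a'=\max\big(\Sigma(\E)\cap[0,a]\big),\qquad
n-b'=\min\big(\Sigma(\E)\cap[n-b,n]\big).
\]
\end{dfn}

A bundle of type $(a,b)$ also has its reduced type, and its direct summands have
type $(a,b)$. Dualizing interchanges the two entries of a type. By
\eqref{eq:sigma}, the reduced type corresponding to $(0,b)$ is $(0,\pd\E)$.

\begin{lem}\label{lem:model}
Let $\E$ be a bundle.
\begin{enumerate}
\item If $P$ is a model of type $(a,b)$ for $\E$, then $H^i(P)\cong H^i(\E)$ for
$i<n-b$. If $a\le m<n-b$, then $P\cong\tau_{\le m}\RG(U,\E)$ in the derived
category.
\item Let $a+b<n$. Then $\E$ has type $(a,b)$ if and only if it has a model of
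type $(a,b)$. The model may be chosen minimal.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the triangle $\RG_\m P\to P\to\RG(U,\E)$. Its first term is
$P\otimes_RH^{n+1}_\m(R)[-n-1]$, which lives in degrees at least $n+1-b$. This
proves (1), and with it the ``if'' part of (2).

Now let $\E$ have type $(a,b)$. The complex $\tau_{\le a}\RG(U,\E)$ has finitely
generated cohomology. As $R$ is regular, it is represented by a bounded minimal
complex $P$ of finitely generated free modules. By Nakayama's lemma, $P^i=0$ for
$i>a$. The modules $H^i(P)$ with $i\ne0$ have finite length, so $P$ restricts to
$\E$ on $U$. The triangle gives
\[
\RG_\m P\cong\big(\tau_{>a}\RG(U,\E)\big)[-1],
\]
and hence $H^i_\m(P)=0$ for $i\le n-b$. Let $P^{-c}$ be the first nonzero term of
$P$. By minimality the differential kills the socle of
$P^{-c}\otimes H^{n+1}_\m(R)$, so $H^{n+1-c}_\m(P)\ne0$. Therefore $c\le b$.
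\end{proof}

Locally on $U$, a model is the direct sum of $\E$ and a contractible complex.
Hence duals and tensor products of models are models, and types add under tensor
product. Let $\ext^jP$ be the direct summand of $P^{\otimes j}$ on which the
symmetric group, acting with the Koszul sign rule, acts by the sign character. It
is a model for $\ext^j\E$ and a direct summand of $P\otimes\ext^{j-1}P$. It is
minimal if $P$ is. As a graded module,
\begin{equation}\label{eq:terms}
\ext^jP=\bigoplus_{u+v=j}\ext^u(P^{\mathrm{even}})\otimes\Sym^v(P^{\mathrm{odd}}).
\end{equation}
The next statement goes back to Lebelt~\cite{Leb77}.

\begin{lem}\label{lem:lebelt}
Let $\E$ be a non-free bundle of rank $r$, and let $P$ be the minimal free
resolution of $H^0(\E)$. Let $d$ be its length and $\beta$ the rank of $P^{-d}$.
For $1\le j\le r$, the length of $\ext^jP$ is
\begin{equation}\label{eq:length}
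\lambda_j=\begin{cases}
jd&\text{if $d$ is odd,}\\
j(d-1)+\min(j,\beta)&\text{if $d$ is even.}
\end{cases}
\end{equation}
In particular $\lambda_j\ge j+d-1$. If $\lambda_j<n$, then $\ext^jP$ is the
minimal free resolution of $H^0(\ext^j\E)$.
\end{lem}

\begin{proof}
The length is read off from \eqref{eq:terms}, since $P^{-d}$ and $P^{-d+1}$ are
nonzero. The last claim is Lemma~\ref{lem:model}(1) with $m=0$.
\end{proof}

\subsection{Tensor products}

We need a converse to the additivity of types. For types $(0,b)$ it is contained
in the work of Huneke and Wiegand~\cite{HW97}, who also studied the vanishing of
a single module $H^i(\E\otimes\F)$. We include a proof of the form required here.
It adapts to complexes the method of Serre~\cite[Ch.~V]{Ser00} and
Auslander~\cite{Aus61}: reduction to the diagonal, followed by rigidity of Koszul
homology.

\begin{prp}\label{prp:tensor}
Let $\E$ and $\F$ be bundles with $H^i(\E\otimes\F)=0$ for some $0<i<n$. Let
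$s\in\Sigma(\E)$ and $t\in\Sigma(\F)$.
\begin{enumerate}
\item If $s,t\le i$, then $s+t<i$.
\item If $s,t\ge i$, then $s+t>n+i$.
\end{enumerate}
\end{prp}

\begin{proof}
By \eqref{eq:sigma}, claim (2) is claim (1) for $\E^\vee$, $\F^\vee$ and $n-i$. To
prove (1) we may complete $R$, so that $R=k[[x_0,\dots,x_n]]$.

Every bundle has type $(n-1,0)$. Choose models $C$ and $D$ of this type for $\E$
and $\F$. By Lemma~\ref{lem:model}(1), the complexes $C$, $D$ and $C\otimes_RD$
compute the cohomology of $\E$, $\F$ and $\E\otimes\F$ in degrees below $n$.

Let $T=k[[x_0,\dots,x_n,y_0,\dots,y_n]]$, and write $\boxtimes$ for the completed
tensor product over $k$. It takes pairs of finitely generated $R$-modules to
finitely generated $T$-modules and is exact in each variable. So the complex
$G=C\boxtimes D$ satisfies
\begin{equation}\label{eq:kunneth}
H^m(G)=\bigoplus_{s+t=m}H^s(C)\boxtimes H^t(D).
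\end{equation}
Put $z_j=x_j-y_j$. Let $K_j$ be the Koszul complex over $T$ on
$z_0,\dots,z_{j-1}$, placed in degrees $-j,\dots,0$. Then $K=K_{n+1}$ resolves
$T/(z_0,\dots,z_n)=R$, and
\[
H^i(K\otimes G)=H^i(C\otimes_RD)=0.
\]
Applying Nakayama's lemma to the exact sequences
\[
H^i(K_j\otimes G)\xrightarrow{\ z_j\ }H^i(K_j\otimes G)\longrightarrow
H^i(K_{j+1}\otimes G),
\]
we find that $H^i(K_j\otimes G)=0$ for all $j$. The case $j=0$, together with
\eqref{eq:kunneth}, excludes $s+t=i$.

Set $G'=\tau_{>i}G$. Since $H^i(G)=0$, the complex $K_j\otimes\tau_{\le i}G$ has
no cohomology in degrees $\ge i$. Hence
$H^i(K_j\otimes G')=H^i(K_j\otimes G)=0$. We claim that $K_j\otimes G'$ has
cohomology only in degrees $>i$. This is clear for $j=0$. If it holds for $j$,
then the cone $K_{j+1}\otimes G'$ has cohomology only in degrees $\ge i$, and
degree $i$ has just been excluded. So the claim follows by induction. By
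self-duality of the Koszul complex,
\[
{\mathbb R}\Hom_T(k,G')={\mathbb R}\Hom_R\big(k,{\mathbb R}\Hom_T(R,G')\big),
\qquad {\mathbb R}\Hom_T(R,G')\cong K\otimes G'[-n-1].
\]
We conclude that
\begin{equation}\label{eq:depth}
\Ext^m_T(k,G')=0\qquad\text{for }m\le i+n+1.
\end{equation}

Suppose that there are $s\in\Sigma(\E)$ and $t\in\Sigma(\F)$ with $s,t\le i<s+t$,
and choose them with $s+t$ minimal. Then $0<s,t<n$, so the module
$L=H^s(C)\boxtimes H^t(D)$ is nonzero and has finite length. By the minimality of
$s+t$ and the K\"unneth formula,
\[
\tau_{>i}\big(\tau_{\le s}C\boxtimes\tau_{\le t}D\big)\cong L[-s-t].
\]
This gives a morphism $L[-s-t]\to G'$, which is injective on cohomology by
\eqref{eq:kunneth}. Composing it with an embedding $k\to L$ yields a nonzero
element of $\Ext^{s+t}_T(k,G')$. As $s+t\le2i<i+n$, this contradicts
\eqref{eq:depth}.
\end{proof}

\begin{cor}\label{cor:types}
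Suppose that $\E\otimes\F$ has type $(a,b)$ with $a+b\le n-2$. Then $\E$ and $\F$
have type $(a,b)$, and their reduced types $(a',b')$ and $(a'',b'')$ satisfy
\[
a'+a''\le a,\qquad b'+b''\le b.
\]
\end{cor}

\begin{proof}
Let $a<i<n-b$. Proposition~\ref{prp:tensor}(1) with $t=0$ shows that
$i\notin\Sigma(\E)$, and likewise $i\notin\Sigma(\F)$. For the two inequalities,
apply part (1) with $i=a+1$ and part (2) with $i=n-b-1$.
\end{proof}

\section{Homological properties of logarithmic forms}\label{sec:forms}

\begin{conv}
Unless stated otherwise, $x$ is an isolated point of the non-free locus of $Y$.
We write $\m$ for the maximal ideal of $\calO_x$, and $\Omega^p$ for the stalk
$\Omega^p(\log Y)_x$.
\end{conv}

This section is devoted to the following two theorems and their consequences.

\begin{thm}\label{thm:main}
For $0\le p\le\ell$,
\begin{equation}\label{eq:main}
\pd\Omega^p\ge\min(p,\ell-p).
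\end{equation}
Suppose moreover that $0<p<\ell$ and $\pd\Omega^p\le(\ell-3)/2$.
\begin{enumerate}
\item If $p\le\ell/2$, then the minimal free resolution of $\Omega^p$ is the
$p$-th exterior power of that of $\Omega^1$. In particular
$\Omega^p=\ext^p\Omega^1$, and $\pd\Omega^p$ is the number $\lambda_p$ of
\eqref{eq:length}.
\item If $p\ge\ell/2$, then it is the $(\ell-p)$-th exterior power of the minimal
free resolution of $\Der(-\log Y)_x$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:gap}
Suppose that $Y$ is Euler homogeneous at $x$. Let $0<p<\ell$ and $2p\ne\ell$.
Then at most $\max(p,\ell-p)-2$ consecutive terms of the sequence
\[
H^2_\m(\Omega^p),\ H^3_\m(\Omega^p),\ \dots,\ H^{\ell-1}_\m(\Omega^p)
\]
are zero.
\end{thm}

Inequality \eqref{eq:main} says the same about a run of zeros at the beginning of
this sequence.

\subsection{Exterior powers of bundles}

We keep the notation of Section~\ref{sec:bundles}. Let $\E$ be a bundle of rank
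$r$. Line bundles on $U$ are trivial, so
\begin{equation}\label{eq:star}
\ext^j\E\cong\ext^{r-j}\E^\vee.
\end{equation}
By Pieri's rule \cite[\S6.1]{FH91}, if $q\le p$ then $\ext^q\E\otimes\ext^p\E$ is
the direct sum of the Schur powers of $\E$ whose diagrams have columns of lengths
$p+j$ and $q-j$, for $0\le j\le q$. Consequently, for $1\le q\le p<r$,
\begin{equation}\label{eq:pieri}
\ext^{q-1}\E\otimes\ext^{p+1}\E\quad\text{is a direct summand of}\quad
\ext^q\E\otimes\ext^p\E.
\end{equation}

The key observation is that the function $j\mapsto\pd\ext^j\E$ is concave wherever
it is small.

\begin{lem}\label{lem:concave}
Put $\delta_j=\pd\ext^j\E$. If $0<j<r$ and $2\delta_j\le n-2$, then
\[
\delta_{j-1}+\delta_{j+1}\le2\delta_j.
\]
\end{lem}

\begin{proof}
The tensor square of a minimal free resolution is a model of type $(0,2\delta_j)$
for $\ext^j\E\otimes\ext^j\E$. By Lemma~\ref{lem:model} and \eqref{eq:pieri}, the
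bundle $\ext^{j-1}\E\otimes\ext^{j+1}\E$ has type $(0,2\delta_j)$. Now apply
Corollary~\ref{cor:types}.
\end{proof}

\begin{prp}\label{prp:rigid}
Let $\E$ be a non-free bundle of rank $r$, and let $P$ be the minimal free
resolution of $H^0(\E)$. Suppose that $1\le p\le r/2$ and $2\pd\ext^p\E\le n-2$.
Then $\ext^jP$ is the minimal free resolution of $H^0(\ext^j\E)$ for
$1\le j\le p$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:concave}, we have $\delta_{p-1}\le\delta_p$ or
$\delta_{p+1}\le\delta_p$.

Assume first that $\delta_{p-1}\le\delta_p$. If $0<j<p$ and
$\delta_j\le\delta_{j+1}\le\delta_p$, then Lemma~\ref{lem:concave} applies at $j$
and gives $\delta_{j-1}\le2\delta_j-\delta_{j+1}\le\delta_j$. By descending
induction,
\begin{equation}\label{eq:monotone}
\delta_1\le\delta_2\le\dots\le\delta_p.
\end{equation}
We now prove the claim by ascending induction on $j$. It is trivial for $j=1$. If
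it holds for $j-1$, then $\ext^jP$ is a summand of the complex
$P\otimes\ext^{j-1}P$, which has length $\delta_1+\delta_{j-1}\le2\delta_p<n$. So
Lemma~\ref{lem:lebelt} gives the claim for $j$. Note that the hypothesis
$p\le r/2$ was not used in this paragraph.

It remains to exclude $\delta_{p+1}\le\delta_p$. In that case, by \eqref{eq:star},
the preceding paragraph applies to $\E^\vee$ with $r-p$ in place of $p$. Since
$p\le r-p$, it shows that $\ext^p\E^\vee$ has a minimal resolution of positive
length, and \eqref{eq:monotone} shows that this length is at most $\delta_p$.
Thus $\ext^p\E$ is not free, and
\[
\pd\ext^p\E+\pd\ext^p\E^\vee\le2\delta_p<n.
\]
This contradicts \eqref{eq:dualpd}.
\end{proof}

\begin{cor}\label{cor:bound}
If $\E$ is a non-free bundle of rank $r$, then for $0\le p\le r$,
\[
\pd\ext^p\E\ge\min\big(p,\ r-p,\ \lfloor n/2\rfloor\big).
\]
\end{cor}

\begin{proof}
By \eqref{eq:star} we may assume that $1\le p\le r/2$. If
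$\pd\ext^p\E<\lfloor n/2\rfloor$, then Proposition~\ref{prp:rigid} applies, and
$\pd\ext^p\E=\lambda_p\ge p$.
\end{proof}

If $\E$ has a free summand, resolutions can be replaced by arbitrary models.
Exterior powers of models of type $(1,1)$ were used in a related way by Mohan
Kumar, Peterson and Rao~\cite{KPR03}.

\begin{prp}\label{prp:gap}
Let $\E=\calO_U\oplus\F$ be a non-free bundle of rank $r$, and let
$1\le p\le r/2$. Suppose that $\ext^p\E$ has type $(a,b)$, and that $w=a+b$
satisfies $2w\le n-2$. Then $w\ge p$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:model}, the bundle $\ext^p\E\otimes\ext^p\E^\vee$ has type
$(w,w)$. By \eqref{eq:star} and \eqref{eq:pieri}, it contains
$\ext^j\E\otimes\ext^j\E^\vee$ as a direct summand for $1\le j\le p$. Put
$\F_j=\ext^j\F$, so that $\ext^j\E=\F_j\oplus\F_{j-1}$. Then
\[
\F_j\otimes\F_j^\vee\quad\text{and}\quad\F_j\otimes\F_{j-1}^\vee
\]
have type $(w,w)$ for $1\le j\le p$. By Corollary~\ref{cor:types}, the bundles
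$\F_0,\dots,\F_p$ have type $(w,w)$, and their reduced types $(a_j,b_j)$ satisfy
\begin{equation}\label{eq:three}
a_j+b_j\le w,\qquad a_j+b_{j-1}\le w,\qquad a_{j-1}+b_j\le w
\qquad(1\le j\le p).
\end{equation}

Let $P_j$ be a minimal model of type $(a_j,b_j)$ for $\F_j$. We show by induction
that $\ext^jP_1\cong P_j$ for $1\le j\le p$. If this holds for $j-1$, then
$\ext^jP_1$ is a summand of $P_1\otimes P_{j-1}$. It is therefore a minimal model
for $\F_j$ of type
\[
(a',b')=(a_1+a_{j-1},\ b_1+b_{j-1}).
\]
By \eqref{eq:three}, each of the sums $a'+b'$, $a'+b_j$, $a_j+b'$ and $a_j+b_j$ is
at most $2w<n$. So the number $m=\max(a',a_j)$ is smaller than both $n-b'$ and
$n-b_j$. By Lemma~\ref{lem:model}(1), the complexes $\ext^jP_1$ and $P_j$ both
represent $\tau_{\le m}\RG(U,\F_j)$. Being minimal, they are isomorphic. This
completes the induction.

The complex $P_1$ has a nonzero term in degree $1$ or $-1$, since otherwise $\F$
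would be the restriction to $U$ of its free term of degree $0$. By
\eqref{eq:terms}, $P_p\cong\ext^pP_1$ then has a nonzero term in degree $p$ or
$-p$. Hence $p\le\max(a_p,b_p)\le w$.
\end{proof}

For the proofs of the two theorems we take $R=\calO_x$ and let $\E$ be the bundle
defined by $\Omega^1$. It is not free, and we have $r=\ell$, $n=\ell-1$ and
$\Omega^p=H^0(\ext^p\E)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Claims (1) and (2) are Proposition~\ref{prp:rigid} for $\E$ and for $\E^\vee$.
Corollary~\ref{cor:bound} gives \eqref{eq:main} unless $\ell=2p$. In that case the
corollary still shows that $\ext^p\E$ is not free. This bundle is self-dual by
\eqref{eq:star}, so \eqref{eq:dualpd} yields $2\pd\Omega^p\ge2p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By \eqref{eq:sigma} and \eqref{eq:star}, replacing $p$ by $\ell-p$ reverses the
pattern of zeros. So we may assume that $2p<\ell$. Suppose that $\ell-p-1=n-p$
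consecutive terms vanish. Then $\ext^p\E$ has a type $(a,b)$ with $a+b=p-1$, and
$2(p-1)\le n-2$. Euler homogeneity provides a summand $\calO_U$ of $\E$, so this
contradicts Proposition~\ref{prp:gap}.
\end{proof}

\subsection{Tameness and freeness}

In the following corollary, the implication from (2) to (1) is the theorem of
Musta\c{t}\v{a} and Schenck~\cite{MS01} when $Y$ is an arrangement. The new point
is that the degree $1$ may be replaced by any one degree up to $(\ell-3)/2$.

\begin{cor}\label{cor:tame}
Fix $p$ with $1\le p\le(\ell-3)/2$. The following are equivalent:
\begin{enumerate}
\item $Y$ is tame at $x$.
\item $\pd\Omega^1=1$.
\item $\pd\Omega^p\le p$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (3). Assume (3), and put $d=\pd\Omega^1\ge1$. By
Theorem~\ref{thm:main}, $p\ge\lambda_p\ge p+d-1$, which gives (2). Assume (2).
Lemma~\ref{lem:lebelt} shows that $\pd\Omega^j=j$ for $j\le\ell-2$. For larger $j$,
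reflexivity gives $\pd\Omega^j\le\ell-2$.
\end{proof}

The next criterion was proved in \cite[\S2]{DSSWW} for $p=1$ and $Y$ Euler
homogeneous.

\begin{cor}
Let $Y$ be free outside points. Suppose that, for some $p$ with
$1\le p\le(\ell-3)/2$, all stalks of $\Omega^p(\log Y)$ have projective dimension
at most $p$. Then the non-free points of $Y$ are exactly the closed associated
points of the Jacobian scheme $Z$.
\end{cor}

\begin{proof}
Let $x$ be any closed point. Since $\ell\ge3$, the sequence \eqref{eq:jac} gives
\[
H^0_\m(\calO_{Z,x})\cong H^2_\m(\Der(-\log Y)_x).
\]
This module vanishes if $Y$ is free at $x$. Otherwise it equals $H^1(\E^\vee)$,
and $\pd\E=1$ by Corollary~\ref{cor:tame}. By \eqref{eq:sigma} it is then nonzero.
\end{proof}

The values below $p$ are not the only ones that are excluded.

\begin{cor}
Let $1\le p\le\ell/2$. If $\pd\Omega^p\le(\ell-3)/2$, then $\pd\Omega^p$ is not
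congruent to any of $1,\dots,p-1$ modulo $2p$.
\end{cor}

\begin{proof}
By \eqref{eq:length}, $\lambda_p$ is congruent to $p$ or to $p+\min(p,\beta)$.
\end{proof}

Finally, we drop all assumptions on the non-free locus.

\begin{cor}\label{cor:general}
Let $Y$ be any reduced divisor, and let $x$ lie on a component of codimension $c$
of its non-free locus. Then
\[
\pd\Omega^p(\log Y)_x\ge\min\Big(p,\ \ell-p,\ \Big\lfloor\frac{c-1}2\Big\rfloor\Big).
\]
\end{cor}

\begin{proof}
Localize $\calO_x$ at the prime ideal of the component. This does not increase
projective dimension, and Corollary~\ref{cor:bound} applies with $n=c-1$ and
$r=\ell$.
\end{proof}

Since $c\ge3$, the right side is positive for $0<p<\ell$. For arrangements, this
recovers the theorem of Abe~\cite{Abe26}.

\section{Extremal arrangements}\label{sec:arr}

Here we show that arrangements attain the bounds of Section~\ref{sec:forms}.

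\begin{thm}\label{thm:sharp}
Let $\ell\ge3$ and $0<p<\ell$. There is a non-free arrangement $\A$ in $\KK^\ell$,
free outside the origin, such that
\[
\pd\Omega^p(\A)=\min(p,\ell-p).
\]
For this arrangement, the first $\max(p,\ell-p)-2$ terms of the sequence in
Theorem~\ref{thm:gap} vanish.
\end{thm}

Generic arrangements will serve for $p\le\ell/2$. For larger $p$ we delete
hyperplanes from the cone over the Shi arrangement of type $A_{\ell-1}$.

Let $V^*$ be the $\ell$-dimensional space spanned by a variable $z$ and the
differences of variables $x_1,\dots,x_\ell$. Define $x_i$ for all integers $i$ by
the rule $x_{i+\ell}=x_i-z$. The cone over the Shi arrangement consists of the
hyperplanes
\[
z=0\qquad\text{and}\qquad x_i=x_j\quad(0<j-i\le\ell-1).
\]
It is preserved by the shift $x_i\mapsto x_{i+1}$, $z\mapsto z$. The shift
cyclically permutes the hyperplanes
\[
H_i=\{x_i=x_{i+\ell-1}\},\qquad 1\le i\le\ell.
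\]
Explicitly, $H_1=\{x_1=x_\ell\}$, and $H_i=\{x_{i-1}-x_i=z\}$ for $i\ge2$.

\begin{dfn}
Let $\W_\ell$ be the arrangement obtained from this cone by deleting
$H_1,\dots,H_\ell$.
\end{dfn}

\begin{lem}\label{lem:shi}
The arrangement $\W_\ell$ is free outside the origin, and $\pd D(\W_\ell)=1$.
\end{lem}

\begin{proof}
The arrangement $\calC=\W_\ell\cup\{H_1\}$ arises from the cone by deleting the
hyperplanes $\alpha=z$ for all simple roots $\alpha$. By a theorem of Abe and
Terao \cite{AT15,AT16}, it is free with exponents $(1,\ell-1,\dots,\ell-1)$. By
symmetry, $\W_\ell\cup\{H_i\}$ is free for every $i$.

The forms $x_i-x_{i+\ell-1}$, $1\le i\le\ell$, add up to $(\ell-1)z$, and so they
span $V^*$. Hence each point $y\ne0$ lies outside some $H_i$. Near $y$, the divisor
$\W_\ell$ agrees with $\W_\ell\cup\{H_i\}$, and is therefore free.

The hyperplanes $x_1=x_j$ and $x_j=x_\ell$ of $\W_\ell$ have the same trace on
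$H_1$, for $1<j<\ell$. The same is true of $z=0$ and $x_\ell=x_{\ell+1}$. These
$\ell-1$ pairs are disjoint, so the restriction $\calC''$ of $\calC$ to $H_1$
satisfies $|\calC|-|\calC''|\ge\ell$. If both $\calC$ and
$\calC\smallsetminus\{H_1\}$ were free, then $|\calC|-|\calC''|$ would be an
exponent of $\calC$ by \cite[Thm.~4.46]{OT92}. So $\W_\ell$ is not free.

Finally, by Abe~\cite[Thm.~1.4]{Abe21}, deleting one hyperplane from a free
arrangement leaves an arrangement that is free or plus-one generated. In either
case its module of derivations has projective dimension at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A generic arrangement $\A$ of more than $\ell$ hyperplanes is free outside the
origin, and $\pd\Omega^1(\A)=1$ by \cite{RT91}. Lemma~\ref{lem:lebelt} gives
$\pd\Omega^p(\A)=p$ for $p\le\ell-2$. This covers all $p\le\ell/2$.

Applying Lemma~\ref{lem:lebelt} to $D(\W_\ell)$, and using \eqref{eq:star} and
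Lemma~\ref{lem:shi}, we obtain
\begin{equation}\label{eq:W}
\pd\Omega^p(\W_\ell)=\ell-p\qquad\text{for }2\le p\le\ell.
\end{equation}
This covers all $p>\ell/2$.

In both cases the module of $p$-forms has depth $\max(p,\ell-p)$, which gives the
last claim.
\end{proof}

The local product structure of arrangements allows a slight improvement of
Corollary~\ref{cor:general}.

\begin{cor}
Let $\A$ be any arrangement in $\KK^\ell$. Let $F$ be a flat of codimension $c$
such that $\A_F$ is not free, while $\A_{F'}$ is free for all flats
$F'\supsetneq F$. Then for $0\le p\le\ell$,
\[
\pd\Omega^p(\A)\ge\min\big(p,\ \ell-p,\ \lfloor c/2\rfloor\big).
\]
\end{cor}

\begin{proof}
Near a general point of $F$, the arrangement $\A$ is the product of $F$ with an
arrangement $\B$ in $\KK^c$ whose only non-free point is the origin. There
$\Omega^p(\A)$ has the pullback of $\Omega^j(\B)$ as a direct summand whenever
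$p-\ell+c\le j\le p$. Let $m$ be the asserted bound. The intervals
$[p-\ell+c,\,p]$ and $[m,\,c-m]$ meet, because $m\le p$, $m\le\ell-p$ and
$2m\le c$. For $j$ in their intersection, Theorem~\ref{thm:main} gives
$\pd\Omega^j(\B)\ge\min(j,c-j)\ge m$.
\end{proof}

\begin{rmk}
The range of $p$ in Corollary~\ref{cor:tame} is optimal up to one value. Indeed,
$\pd\Omega^1(\W_\ell)=\ell-2$ by \eqref{eq:dualpd}, so $\W_\ell$ is not tame for
$\ell\ge4$. Yet $\pd\Omega^p(\W_\ell)\le p$ for every $p\ge\ell/2$, by
\eqref{eq:W}.
\end{rmk}

\begin{prb}
Does Corollary~\ref{cor:tame} hold for $p=\lfloor(\ell-1)/2\rfloor$? Does
Theorem~\ref{thm:gap} hold for $2p=\ell$, or without Euler homogeneity?
\end{prb}

\begin{thebibliography}{99}

\bibitem{Abe21}
T.~Abe, \emph{Plus-one generated and next to free arrangements of hyperplanes},
Int. Math. Res. Not. IMRN (2021), no.~12, 9233--9261.

\bibitem{Abe25}
T.~Abe, \emph{Tame arrangements}, arXiv:2504.14902.

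\bibitem{Abe26}
T.~Abe, \emph{Equivalence of freeness and higher order freeness of hyperplane
arrangements}, arXiv:2610.38550.

\bibitem{AT15}
T.~Abe and H.~Terao, \emph{Simple-root bases for Shi arrangements}, J. Algebra
\textbf{422} (2015), 89--104.

\bibitem{AT16}
T.~Abe and H.~Terao, \emph{Free filtrations of affine Weyl arrangements and the
ideal-Shi arrangements}, J. Algebraic Combin. \textbf{43} (2016), 33--44.

\bibitem{Aus61}
M.~Auslander, \emph{Modules over unramified regular local rings}, Illinois J.
Math. \textbf{5} (1961), 631--647.

\bibitem{CDFV11}
D.~Cohen, G.~Denham, M.~Falk, and A.~Varchenko, \emph{Critical points and
resonance of hyperplane arrangements}, Canad. J. Math. \textbf{63} (2011),
1038--1057.

\bibitem{DSSWW}
G.~Denham, H.~Schenck, M.~Schulze, M.~Wakefield, and U.~Walther, \emph{Local
cohomology of logarithmic forms}, Ann. Inst. Fourier (Grenoble) \textbf{63}
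(2013), 1177--1203; arXiv:1103.2459.

\bibitem{DS12}
G.~Denham and M.~Schulze, \emph{Complexes, duality and Chern classes of
logarithmic forms along hyperplane arrangements}, Adv. Stud. Pure Math., vol.~62,
Math. Soc. Japan, Tokyo, 2012, pp.~27--57.

\bibitem{FH91}
W.~Fulton and J.~Harris, \emph{Representation theory}, Graduate Texts in
Mathematics, vol.~129, Springer, New York, 1991.

\bibitem{Hor64}
G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring},
Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem{HW97}
C.~Huneke and R.~Wiegand, \emph{Tensor products of modules, rigidity and local
cohomology}, Math. Scand. \textbf{81} (1997), 161--183.

\bibitem{Leb77}
K.~Lebelt, \emph{Freie Aufl\"osungen \"ausserer Potenzen}, Manuscripta Math.
\textbf{21} (1977), 341--355.

\bibitem{KPR03}
N.~Mohan Kumar, C.~Peterson, and A.~P. Rao, \emph{Monads on projective spaces},
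Manuscripta Math. \textbf{112} (2003), 183--189.

\bibitem{MS01}
M.~Musta\c{t}\v{a} and H.~Schenck, \emph{The module of logarithmic $p$-forms of a
locally free arrangement}, J. Algebra \textbf{241} (2001), 699--719.

\bibitem{OT92}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math.
Wiss., vol.~300, Springer, Berlin, 1992.

\bibitem{RT91}
L.~Rose and H.~Terao, \emph{A free resolution of the module of logarithmic forms
of a generic arrangement}, J. Algebra \textbf{136} (1991), 376--400.

\bibitem{Sai80}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector
fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem{Ser00}
J.-P. Serre, \emph{Local algebra}, Springer Monographs in Mathematics, Springer,
Berlin, 2000.

\bibitem{Tsu26}
S.~Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane
arrangements over $\mathbb F_{121}$}, arXiv:2611.35004.

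\bibitem{WY97}
J.~Wiens and S.~Yuzvinsky, \emph{De Rham cohomology of logarithmic forms on
arrangements of hyperplanes}, Trans. Amer. Math. Soc. \textbf{349} (1997),
1653--1662.

\end{thebibliography}

\end{document}
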